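\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hp}{\mathcal H^+}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Logarithmic local energy decay for scalar waves\\ on spacetimes with a large ergoregion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moschidis proved that the local energy of scalar waves decays logarithmically on stationary, asymptotically flat spacetimes with bounded energy and a small ergoregion, and asked whether the smallness can be dropped. This paper shows that in general it cannot: we construct a $3+1$ dimensional black hole spacetime with bounded energy which carries a non-trivial stationary wave of finite energy. We also remove the smallness assumption in two general settings. When the ergoregion lies in the red shift region, logarithmic decay holds if and only if there is no such stationary wave. On axisymmetric black holes with co-rotating non-degenerate Killing horizons, energy boundedness alone implies logarithmic decay of all solutions, whatever the size of the ergoregion and the nature of the trapped set. A second example shows that the latter estimate must lose axial derivatives as well as time derivatives.
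\end{abstract}

\tableofcontents

\section{Introduction}

The long time behaviour of solutions to the scalar wave equation
\begin{equation}\label{wave}
\square_g\psi=0
\end{equation}
on a stationary black hole spacetime is shaped by trapping, which slows down decay, and by superradiance, which can feed energy into the wave. On subextremal Kerr spacetimes both effects are understood \cite{DRS}. If nothing is assumed about the trapped set, the best possible decay rate is logarithmic. Moschidis \cite{M1} established this rate on stationary, asymptotically flat spacetimes under two hypotheses on superradiance: the energy of waves is uniformly bounded, and the ergoregion is small. In Section 1.4 of \cite{M1} he left the following question open.

\bigskip
\emph{Is boundedness of the energy enough to make the local energy of scalar waves decay, however large the ergoregion may be?}
\bigskip

We answer this question as follows.

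\begin{thm*}
There is a stationary, asymptotically flat black hole spacetime with a non-degenerate horizon on which the energy of waves is uniformly bounded and their local energy does not decay. On the other hand, if a stationary, asymptotically flat black hole spacetime is axisymmetric and has co-rotating non-degenerate Killing horizons, then energy boundedness implies
\[
E_{loc}(t)\lesssim_m\{\log(2+t)\}^{-2m}E_w^{(m)}(0)
\]
for all solutions of \eqref{wave}, with no restriction on the size of the ergoregion. Here $E^{(m)}_w(0)$ is a weighted initial energy of $m$ derivatives of $\psi$.
\end{thm*}

The precise statements are Theorems \ref{decay} and \ref{counter}. The first contains Theorem 2.1 of \cite{M1} as a special case.

\subsection{The theorem of Moschidis and related work}

Logarithmic decay without assumptions on trapping goes back to Burq \cite{Burq}. The resolvent bounds behind it were extended to general Riemannian ends by Cardoso--Vodev \cite{CV} and Rodnianski--Tao \cite{RT}. Holzegel--Smulevici \cite{HS} proved logarithmic decay on Kerr--AdS. In \cite{M1}, smallness of the ergoregion is used twice. The ergoregion has to lie where the red shift is effective, since the Carleman estimates need the stationary field $T$ to be timelike. Moreover $\sup g(T,T)$ has to be small, in order to control very low frequencies.

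Gannot \cite{Gan} later treated spacetimes bounded by Killing horizons, with $T$ timelike in the interior. In his proof of Friedman's instability, Moschidis \cite{M3} deduced from energy boundedness that waves decay outside an ergoregion which does not meet the horizon. For non-trapping metrics, Metcalfe--Sterbenz--Tataru \cite{MST} characterised local energy decay by spectral conditions. In the other direction, Shlapentokh-Rothman \cite{SR} constructed real and growing modes for the Klein--Gordon equation on Kerr, and Moschidis \cite{M4} did so for \eqref{wave} on deformations of Kerr. The modes of \cite{M4} radiate or grow, so they do not bear on the question above. The main difficulty in our counterexample is to create a mode while keeping the energy of every solution bounded.

\subsection{Examples}

\begin{itemize}
\item The singly spinning black rings of Emparan--Reall \cite{ER} satisfy our geometric hypotheses. In \cite{M1}, decay on them is obtained for axisymmetric waves. Benomio \cite{Ben} proved a logarithmic lower bound on a class of black rings, conditional on energy boundedness. He takes the matching upper bound from \cite{M1}, which requires a small ergoregion. Theorem \ref{decay}(c) gives the upper bound for all solutions, conditional only on boundedness.
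\item Shlapentokh-Rothman and Tohaneanu \cite{ST} proved boundedness of higher order energies on stationary axisymmetric $C^1$ perturbations of Kerr in the whole subextremal range. These spacetimes can have stable trapping. Together with their result, Proposition \ref{averaged} below gives logarithmic decay of the time-averaged local energy on them.
\end{itemize}

\section{Statement of the theorems and sketch of the proofs}

\subsection{Geometric assumptions on the background spacetime}

Assumptions 1--4 are those of \cite{M1}, in the form in which we use them. The notation for currents is recalled in Section \ref{notation}.

\medskip\noindent\emph{Assumption 1 (Asymptotic flatness and stationarity).}
Let $\mathcal D$ be a connected domain of outer communications of a globally hyperbolic spacetime of dimension $d+1$, $d\ge3$, together with its future horizon $\Hp$, which may be empty. The flow of a Killing field $T$ identifies $\mathcal D$ with $\R_t\times\Sigma$. The slices $\Sigma_\tau=\{t=\tau\}$ are spacelike, and $\Hp=\R\times\partial\Sigma$ is null. There is a proper smooth function $r\ge0$ on $\Sigma$ which vanishes exactly on $\partial\Sigma$. The region $\{r\gg1\}$ consists of finitely many ends, in each of which, for some $a_0\in(0,1]$,
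\begin{equation}\label{metric}
\begin{split}
g={}&-\big(1-\tfrac{2M}r+O_4(r^{-1-a_0})\big)dt^2+\big(1+\tfrac{2M}r+O_4(r^{-1-a_0})\big)dr^2\\
&+r^2\big(g_{\mathbb S^{d-1}}+O_4(r^{-1-a_0})\big)+O_4(r^{-a_0})\,dt\,d\sigma .
\end{split}
\end{equation}

\medskip\noindent\emph{Assumption 2 (Red shift).}
There are a $T$-invariant future timelike vector field $N$, equal to $T$ for $r\gg1$, and $r_0>0$ such that $dr\ne0$ and $K^N(\psi)\ge cJ^N_\alpha(\psi)N^\alpha$ on $\{r\le r_0\}$. If $\Hp=\emptyset$, this set is taken to be empty. (In \cite{M1} the null generators of $\Hp$ are also required to preserve its induced metric. Our counterexamples have this property.)

\medskip\noindent\emph{Assumption 3 (Smallness of the ergoregion).}
We have $g(T,T)<0$ on $\{r>r_0/2\}$, and $\sup g(T,T)<\varepsilon$ with $\varepsilon$ small in terms of the geometry.

\medskip\noindent\emph{Assumption 4 (Boundedness of the energy).}
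The energy $E[\psi](\tau)=\int_{\Sigma_\tau}J^N_\alpha(\psi)n^\alpha$ of solutions to \eqref{wave} satisfies $E[\psi](\tau)\le CE[\psi](\tau')$ for $0\le\tau'\le\tau$.

\medskip
We replace Assumption 3 by one of the following. Neither involves a small parameter.

\medskip\noindent\emph{Assumption $3'$ (Timelike span).}
There are $n\ge0$ Killing fields $Z_1,\dots,Z_n$, commuting with each other and with $T$, with $Z_kt=Z_kr=0$, such that the span of $T,Z_1,\dots,Z_n$ contains a timelike vector at every point of $\{r>r_0/2\}$.

\medskip\noindent\emph{Assumption $3''$ (Co-rotating Killing horizons).}
We have $\Hp\neq\emptyset$, and Assumption $3'$ holds with a single field $Z$. The span of $T$ and $Z$ contains a timelike vector at every point of $\mathcal D\setminus\Hp$. For each component $\mathcal H_j$ of $\Hp$ there is a constant $\Omega_j>0$ such that $V_j=T+\Omega_jZ$ is normal to $\mathcal H_j$ and $-g(V_j,V_j)/r$ is smooth and positive near $\mathcal H_j$.

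\medskip
Assumption 3 implies Assumption $3'$ with $n=0$. The fields $Z_k$ act isometrically on $\Sigma$ and preserve the compact sets $\{r\le R\}$, so the closure of their flows is a torus. Every function is therefore a Fourier series of functions \emph{of type} $\mu\in\R^n$, meaning that $Z_k\psi=i\mu_k\psi$ for all $k$. If $n=0$, there is only one type.

A \emph{finite energy solution} is a limit, in the energy norm, of solutions with smooth compactly supported data. A \emph{zero mode} is a non-zero function $v\in H^1_{loc}(\Sigma)$ with $\int_\Sigma(|\nabla v|^2+(1+r)^{-2}|v|^2)<\infty$ which solves \eqref{wave} in the interior of $\mathcal D$ when extended by $Tv=0$.

\subsection{Statement of the results}

Let $E_{R}[\psi](\tau)$ be the energy on $\Sigma_\tau\cap\{r\le R\}$.

\begin{thm}\label{decay}
Let Assumptions 1, 2, $3'$ and 4 hold, and fix $R_1>0$, $m\in\mathbb N$ and $0<\delta_0\le1$.
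\begin{itemize}
\item[(a)] If there is no zero mode of type $\mu$, then every solution of type $\mu$ with smooth compactly supported data satisfies, for $\tau>0$,
\begin{equation}\label{main}
E_{R_1}[\psi](\tau)\le\frac{C}{\{\log(2+\tau)\}^{2m}}\sum_{j=0}^mE[T^j\psi](0)+\frac C{\tau^{\delta_0}}\int_{\Sigma_0}(1+r)^{\delta_0}J^N_\alpha(\psi)n^\alpha ,
\end{equation}
with $C$ depending on $\mu$. When $n=0$ this covers all solutions.
\item[(b)] The energy of every finite energy solution tends to zero on every compact subset of $\Sigma$ if and only if there is no zero mode.
\item[(c)] If Assumption $3''$ holds, there is no zero mode, and every solution with smooth compactly supported data satisfies \eqref{main} with the sum replaced by $\sum_{j+l\le m}E[T^jZ^l\psi](0)$.
\end{itemize}
The constants do not depend on the support of the data.
\end{thm}

The logarithmic rate is optimal in this generality, by Section 12 of \cite{M1}. Our second theorem shows that the hypothesis on zero modes in (a), and the $Z$-derivatives in (c), are both needed.

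\begin{thm}\label{counter}
There are two $3+1$ dimensional spacetimes satisfying Assumptions 1, 2 and 4, each Minkowskian for $r\gg1$ and with a connected non-degenerate Killing horizon, which have the following properties.
\begin{itemize}
\item[(a)] The first satisfies Assumption 3 except for the smallness of $\varepsilon$, and it has a zero mode $\psi_0=O(r^{-2})$ which is smooth up to $\Hp$. It also has a solution with smooth compactly supported data whose local energy does not tend to zero.
\item[(b)] The second satisfies Assumption $3''$. There is $R_1$ such that for every $m$ there is $c>0$ with the following property. For every $\tau>0$, some smooth solution with data supported in $\{r\le R_1\}$ has $\sum_{j\le m}E[T^j\psi](0)=1$ and $E_{R_1}[\psi](\tau)\ge c$.
\end{itemize}
\end{thm}

\begin{rem*}
We do not know whether the absence of zero modes implies decay when Assumption $3'$ fails. Also, $\psi_0$ has infinite flux through $\Hp$. This is allowed by Assumption 4, as in \cite{M1}. We do not decide what happens if a bound on the horizon flux is added to that assumption.
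\end{rem*}

\subsection{Sketch of the proofs}

\textbf{\emph{Decay.}} As in \cite{M3}, we cut off the solution to a time interval of length about $X$, so that its Fourier components solve the stationary equation up to an error of size $1/X$. We show that components of frequency $\lesssim\log X$ are locally small. If the time frequency $\omega$ is comparable to the full frequency and is not too small, smallness comes in from infinity. If $\omega$ is small compared with the axial frequency, conservation of charge makes the component small on the horizon, and smallness spreads outwards. Near frequency zero we use the absence of zero modes. High frequencies are handled by commutation, as in \cite{Burq,HS,M1}.

\medskip\noindent\textbf{\emph{The counterexample.}} We surround a weakly absorbing horizon by a rotating cavity, and choose the angular velocity so that a cavity mode with $\ell=1$ has almost zero frequency as seen from infinity. A distant static anisotropy couples this mode to its complex conjugate. We tune the coupling until it exactly cancels the absorption. At distance $R$ the coupling has size $R^{-2\ell-1}$. The harmonics $\ell\ge2$ therefore hardly feel it, and for them we exhibit a monotone energy.

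\subsection{Outline of the paper}

Section \ref{notation} collects basic inequalities, and Section \ref{carleman} proves Carleman estimates at the two ends. Section \ref{fixed} contains the fixed frequency estimate, from which Theorem \ref{decay} is deduced in Section \ref{interp}. Section \ref{examples} proves Theorem \ref{counter} and is independent of Sections \ref{carleman}--\ref{interp}.

\section{Notational conventions and basic inequalities}\label{notation}

We write $C$ for large and $c$ for small positive constants. The symbol $O_4(r^b)$ denotes a quantity which is $O(r^b)$ together with up to four derivatives by $r\partial_r$ and rotations. If $Q$ is the energy momentum tensor of $\psi$, then $J^N_\alpha=Q_{\alpha\beta}N^\beta$ and $K^N=Q_{\alpha\beta}\nabla^\alpha N^\beta$, so that $\nabla^\alpha J^N_\alpha=K^N+\re(\square_g\psi\,N\bar\psi)$. The future unit normal of $\Sigma_\tau$ is $n^\alpha$. Otherwise $\nabla$ is the gradient on $\Sigma$, and $|\partial\psi|^2=|T\psi|^2+|\nabla\psi|^2\sim J^N_\alpha n^\alpha$. We will use Hardy's inequality
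\begin{equation}\label{hardy}
\int_\Sigma(1+r)^{\delta-2}|u|^2\le C\int_\Sigma(1+r)^\delta|\nabla u|^2,\qquad u\in C_c^\infty(\Sigma),\quad 0\le\delta\le1 .
\end{equation}

For $\omega\in\R$ and $u$ of type $\mu$, put
\[
P(\omega)u=e^{i\omega t}\square_g(e^{-i\omega t}u),\qquad\Lambda=1+|\omega|+|\mu|,\qquad\|u\|_{H^1_\omega}^2=\|u\|_{H^1}^2+\omega^2\|u\|_{L^2}^2 .
\]
By \eqref{metric},
\begin{equation}\label{diff}
|(P(\omega)-P(0))u|\le C|\omega|\big(|\nabla u|+|\omega u|+(1+r)^{-1}|u|\big).
\end{equation}

\begin{lem}\label{far}
There are $R$ and $\beta\in(0,\frac12]$ such that, for every Lipschitz weight $w(r)>0$ with $|rw'|\le\beta w$ and every $v\in C_c^\infty(\{r>R\})$,
\[
\int w\big(|\nabla v|^2+r^{-2}|v|^2\big)\le C\int wr^2|P(0)v|^2 .
\]
\end{lem}
\begin{proof}
Since $(wr^{d-2})'\ge\frac12wr^{d-3}$, we have $\int wr^{-2}|v|^2\le C\int w|\partial_rv|^2$. Now integrate $-w\bar vP(0)v$ by parts. The main term is at least $c\int w|\nabla v|^2$, and the term containing $w'$ is at most $C\beta\int w|\nabla v|^2$.
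\end{proof}

\begin{lem}\label{red}
For smooth $u$ and real $\omega$,
\[
\|u\|_{H^1_\omega(r\le3r_0/4)}\le C\|u\|_{H^1_\omega(3r_0/4\le r\le r_0)}+C\|P(\omega)u\|_{L^2(r\le r_0)} .
\]
\end{lem}
\begin{proof}
Let $\chi(r)$ equal $1$ for $r\le3r_0/4$ and $0$ for $r\ge r_0$. Integrate the divergence of $\chi^2J^N(e^{-i\omega t}u)$ over $0\le t\le1$. The terms on $\Sigma_0$ and $\Sigma_1$ cancel, and the horizon flux is non-negative. Assumption 2 then bounds $\nabla u$ and $\omega u$. Poincar\'e's inequality in the collar $\{r\le r_0\}$ bounds $u$.
\end{proof}

\begin{lem}\label{interior}
Let $\mathcal O\subset\Sigma$ be open and connected, with compact closure on which the span of $T,Z_1,\dots,Z_n$ contains a timelike vector. Let $\mathcal K\subset\mathcal O$ be compact and $\mathcal U\subset\mathcal O$ open and non-empty. There is $\theta>0$ such that every smooth $u$ of type $\mu$ with $\|u\|_{H^1(\mathcal O)}\le C$ satisfies
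\[
\|u\|_{H^1_\omega(\mathcal K)}\le Ce^{C\Lambda}\big(\|u\|_{L^2(\mathcal U)}+\|P(\omega)u\|_{L^2(\mathcal O)}\big)^\theta .
\]
\end{lem}
\begin{proof}
We use the interpolation inequality of Lebeau--Robbiano \cite{LR}, and their device of adding a variable. Let $\mathcal P$ be a second order elliptic operator with smooth real coefficients near the closure of a connected, relatively compact open set $\mathcal V$. If $\mathcal K'\subset\mathcal V$ is compact and $\mathcal U'\subset\mathcal V$ is open and non-empty, then for some $\theta\in(0,1)$
\[
\|\Psi\|_{H^1(\mathcal K')}\le C\|\Psi\|_{H^1(\mathcal V)}^{1-\theta}\big(\|\Psi\|_{L^2(\mathcal U')}+\|\mathcal P\Psi\|_{L^2(\mathcal V)}\big)^\theta .
\]
A non-zero covector which annihilates a timelike vector is spacelike. Hence, for large $A$, the operator $\mathcal P=\partial_s^2+\square_g+A(T^2+\sum Z_k^2)$ is elliptic on $(-2,2)_s\times(-2,2)_t\times\mathcal O$. Apply the inequality to $\Psi=e^{\lambda s-i\omega t}u$ with $\lambda^2=A(\omega^2+|\mu|^2)$, for which $\mathcal P\Psi=e^{\lambda s-i\omega t}P(\omega)u$.
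\end{proof}

\section{Carleman-type estimates near infinity and near the horizon}\label{carleman}

In this section and the next, $X$ is large and $u$ is a smooth function of type $\mu$ with
\begin{equation}\label{H}
\int_{r\le X}\Big(|\nabla u|^2+\omega^2|u|^2+(1+r)^{-2}|u|^2+X^2|P(\omega)u|^2\Big)\le1 .
\end{equation}
Both ends are treated by the spherical energy method of \cite{CV,RT,Dat}. Let $S$ be a closed manifold and let $\|\cdot\|$ be the norm of $L^2(S)$. Let $\mathcal A(x)$ be a smooth family of symmetric differential operators on $S$, and write $\mathcal A[z]=\langle\mathcal Az,z\rangle$. Suppose that $v$ is compactly supported in $x$ and $v''=\mathcal Av+F$. Given weights $w(x)$ and $\varphi(x)$, put $z=e^\varphi v$. Integrating the derivative of $w(\|z'\|^2+\varphi'^2\|z\|^2-\mathcal A[z])$ gives
\begin{equation}\label{id}
\begin{split}
\int\Big((w'+4w\varphi')\|z'\|^2+(w\varphi'^2)'\|z\|^2&+2w\varphi''\re\langle z,z'\rangle-(w\mathcal A)'[z]\Big)dx\\
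&=-2\re\int we^\varphi\langle F,z'\rangle\,dx .
\end{split}
\end{equation}
In local coordinates we write $G^{\alpha\beta}=\sqrt{|g|}\,g^{\alpha\beta}$.

\begin{lem}\label{infinity}
There are $R$ and $s_0$ such that, if \eqref{H} holds, $\omega\neq0$ and $s\ge\max(s_0,|\omega|)$, then
\[
\|u\|^2_{L^2(3R\le r\le4R)}\le Ce^{-cs}+C\big(1+Cs/|\omega|\big)^{2s+2}X^{-1/2}.
\]
\end{lem}
\begin{proof}
Work in one end, with $x=\log r$ and $S=\mathbb S^{d-1}$. By \eqref{metric}, the only non-zero component of $G$ with an index $r$ is $G^{rr}=r\alpha$, where $\alpha=r^{d-2}(1+O_4(r^{-1}))$. Hence $v=\alpha^{1/2}u$ solves $v''=\mathcal Av+F$, with $F=\alpha^{-1/2}r\sqrt{|g|}P(\omega)u$ and
\begin{gather*}
\mathcal A[z]=B[z]-\omega^2r^2\|z\|^2+\mathcal Q[z],\qquad B[z]=\|\nabla_Sz\|^2+\tfrac{(d-2)^2}4\|z\|^2,\\
|\mathcal Q[z]|+|\mathcal Q'[z]|\le Cr^{-1}\big(B[z]+\omega^2r^2\|z\|^2\big).
\end{gather*}
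For a small constant $\delta$, put $\varrho=\delta|\omega|r/s$, $\vartheta=(1+\varrho^2)^{-1}$ and
\[
w=(1+r^{-1/2})\vartheta^{3/4},\qquad\varphi'=\tfrac12+s\vartheta(1-r^{-1/2}),\qquad\varphi(\log R)=0 .
\]
We have $\vartheta'=-2\vartheta(1-\vartheta)$ and $1-\vartheta\le\min(1,\varrho^2)$. For $r\ge R$, with $R$ and $s_0$ large, this gives
\begin{gather*}
-\tfrac74\le w'/w\le-\tfrac14r^{-1/2},\qquad w'+4w\varphi'\ge\tfrac12w\varphi',\\
(w\varphi'^2)'\ge ws^2\big(\tfrac13r^{-1/2}-C\varrho^2\big),\qquad\varphi''^2/\varphi'\le Cs(r^{-1/2}+\varrho^2).
\end{gather*}
The first of these implies $-(w\mathcal A)'[z]\ge\frac18w\omega^2r^2\|z\|^2$. Since $s^2\varrho^2=\delta^2\omega^2r^2$, this absorbs all terms containing $\varrho^2$ once $\delta$ is fixed small. We bound the cross term in \eqref{id} by $\frac14w\varphi'\|z'\|^2+4w\varphi''^2\|z\|^2/\varphi'$. For functions compactly supported in $r>R$ we obtain
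\[
\int wr^{-1/2}e^{2\varphi}\|v\|^2dx\le C\int we^{2\varphi}\|F\|^2dx .
\]

Apply this to $v$ multiplied by a cut-off supported in $R\le r\le X$ and equal to $1$ on $2R\le r\le X/2$. Since $\int_{\log R}^\infty\vartheta\,dx\le\log(1+s/(\delta|\omega|))$ and $w\le2\varrho^{-3/2}$, we have
\[
we^{2\varphi}\le\Gamma r^{-1/2},\qquad\Gamma=C(1+Cs/|\omega|)^{2s+2}.
\]
In terms of the volume form of $\Sigma$, the density $\|F\|^2dx$ is comparable to $r^2|P(\omega)u|^2$, and $(\|v\|^2+\|v'\|^2)dx$ is bounded by $C(|\nabla u|^2+r^{-2}|u|^2)$. By \eqref{H}, the source and the outer cut-off each contribute at most $C\Gamma X^{-1/2}$. The inner cut-off contributes at most $Ce^{2\varphi(\log2R)}$. Finally, $s\ge|\omega|$ implies $w\ge c$ and $\varphi'\ge cs$ on $R\le r\le4R$, and the lemma follows.
\end{proof}

The next lemma plays, for rotating horizons, the role of the boundary estimate of \cite{Gan}.

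\begin{lem}\label{horizon}
Under Assumption $3''$ there is a non-empty open set $\mathcal U$, with compact closure in $\{0<r<r_0\}$, with the following property. If \eqref{H} holds and $\|u\|^2_{L^2(\partial\Sigma)}\le CX^{-b}$ for a fixed $b\in(0,1]$, then for $s\ge C\Lambda$
\[
\|u\|^2_{L^2(\mathcal U)}\le C\Lambda^2\big(e^{-cs}+e^{16s}X^{-b/2}\big).
\]
\end{lem}
\begin{proof}
Near a component $\mathcal H_j$ use coordinates $(t,r,y)$, with $y\in S=\mathcal H_j\cap\Sigma_0$, in which $V_j=\partial_t$. Then $\psi=e^{-i\omega t}u$ satisfies $V_j\psi=-i\omega_j\psi$, where $\omega_j=\omega-\Omega_j\mu$. Since $V_j$ is normal to $\mathcal H_j$, the components $G^{rr}$ and $G^{rA}$ vanish at $r=0$, while $G^{AB}$ is positive definite. The identity $\det(g^{kl})=g_{tt}/\det g$, with $k,l$ spatial, gives $G^{rr}=r\alpha$ with $\alpha$ smooth and positive. Transporting $y$ along the smooth field $\partial_r+(G^{rA}/G^{rr})\partial_A$, we may assume $G^{rA}=0$.

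Put $x=-\log r$ and $q=G^{tr}/\alpha$. Then
\[
r\sqrt{|g|}P(\omega)u=(\partial_x+i\omega_jq)\alpha(\partial_x+i\omega_jq)u+\omega_j^2q^2\alpha u-r\mathcal Tu .
\]
Here $\mathcal T$ is the symmetric operator on $S$ obtained from the $(t,y)$ components of $G$. Its principal part is $-\partial_AG^{AB}\partial_B$. Let $v=\alpha^{1/2}\exp(i\omega_j\int_{x_0}^xq)\,u$, with $x_0$ large. Then $v''=\mathcal Av+F$, with $|F|\le Cr|P(\omega)u|$ and
\begin{gather*}
\mathcal A[z]=r\int_S\alpha^{-1}G^{AB}\partial_Az\,\partial_B\bar z-\omega_j^2\|qz\|^2+\mathcal Q[z],\\
|\mathcal Q[z]|+|\mathcal Q'[z]|\le Cr\big(\Lambda x\|z\|\|\partial_yz\|+\Lambda^2x^2\|z\|^2\big).
\end{gather*}
The $x$-derivatives of $\alpha$, $q$ and $G$ are $O(r)$. With $w=e^{x/2}$, it follows that
\[
-(w\mathcal A)'[z]\ge-Cw\Lambda^2x^2e^{-x}\|z\|^2\qquad\text{for }x\ge x_0 .
\]

Take $\varphi'=se^{-x/8}$ and $\varphi(x_0)=0$, so that $0\le\varphi\le8s$. Then $(w\varphi'^2)'=\frac14w\varphi'^2$ and $w'+4w\varphi'\ge\frac12w$. The cross term in \eqref{id} is at most $\frac18w(\|z'\|^2+\varphi'^2\|z\|^2)$. For $s\ge C\Lambda$ and functions compactly supported in $x>x_0$, we conclude that
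\[
\int e^{2\varphi}\|v\|^2dx\le C\int e^{x/2}e^{2\varphi}\|F\|^2dx .
\]

Apply this to $v$ multiplied by a cut-off supported in $[x_0,x_1+1]$ and equal to $1$ on $[x_0+1,x_1]$, where $e^{-x_1}=X^{-b}$. We have $|v'|\le C(\Lambda|u|+r|\partial_ru|)$ and, by \eqref{H}, $\|u(r)\|^2\le2\|u(0)\|^2+Cr$. Hence the cut-off at $x_1$ contributes at most $C\Lambda^2e^{16s}X^{-b/2}$. The source contributes at most $Ce^{16s}X^{-2}$, and the cut-off at $x_0$ at most $C\Lambda^2e^{2\varphi(x_0+1)}$. The lemma follows with $\mathcal U=\{x_0+2<x<x_0+3\}$.
\end{proof}

\section{Estimates at fixed frequency}\label{fixed}

\begin{lem}\label{zero}
Suppose that there is no zero mode of type $\mu_*$. Then there is $c_1>0$ such that every $v\in C_c^\infty(\Sigma)$ of type $\mu$, with $|\mu-\mu_*|\le c_1$, satisfies
\[
\|v\|_\beta^2:=\int(1+r)^{-\beta}\big(|\nabla v|^2+(1+r)^{-2}|v|^2\big)\le C\int(1+r)^{2-\beta}|P(0)v|^2 .
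\]
Under Assumption $3''$ there is no zero mode of type $0$.
\end{lem}
\begin{proof}
For large $A$, the operator $P(0)+A\sum Z_k^2$ is elliptic on a given compact subset of $\{r>r_0/2\}$. Interior estimates and Lemmas \ref{far} and \ref{red} therefore give the inequality with the extra term $C\|v\|^2_{L^2(r\le R')}$ on the right, for some $R'$.

If the inequality fails, there are $v_k$ of types $\mu^k\to\mu_*$, with $\|v_k\|_\beta=1$, for which the right hand side tends to zero. By Rellich's theorem, a subsequence has a non-zero weak limit $v$. This limit is of type $\mu_*$ and satisfies $P(0)v=0$ and $\|v\|_\beta<\infty$. Apply Lemma \ref{far}, with $w=\min(1,(r/Y)^{-\beta})$, to $v$ cut off to $R<r<Y'$. The error from the outer cut-off tends to zero as $Y'\to\infty$, and the error from the inner one is bounded independently of $Y$. Letting $Y\to\infty$ shows that $v$ is a zero mode, a contradiction.

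Now let Assumption $3''$ hold, and let $v$ be a zero mode with $Zv=0$. Test the equation against $\chi\bar v$, where $\chi(r)$ is a standard cut-off to $\epsilon\le r\le1/\epsilon$. The gradient of $r$ is parallel to $V_j$ on $\mathcal H_j$, and $V_jv=0$, so $|g^{-1}(dr,dv)|\le Cr|\nabla v|$ near $\Hp$. Thus both cut-off errors tend to zero with $\epsilon$, and $\int g^{-1}(dv,d\bar v)=0$. Since $dv$ annihilates a timelike vector, the integrand is positive wherever $dv\ne0$. Hence $v=0$, a contradiction.
\end{proof}

\begin{lem}\label{flux}
Let Assumption $3''$ and \eqref{H} hold, and suppose that $|\mu|\ge c_1$ and $|\omega|\le\frac12|\mu|\min_j\Omega_j$. Then $\|u\|^2_{L^2(\partial\Sigma)}\le CX^{-\beta/16}$.
\end{lem}
\begin{proof}
Let $\psi=e^{-i\omega t}u$. The current $\im(\bar\psi\,d\psi)$ has divergence $\im(\bar\psi\square_g\psi)$. Its flux through $\mathcal H_j$ is proportional to $(\omega-\Omega_j\mu)\int|u|^2$. The numbers $\omega-\Omega_j\mu$ all have the same sign and are bounded away from zero. Integrating against a cut-off at $r\sim Y$, we get
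\[
\|u\|^2_{L^2(\partial\Sigma)}\le CY/X+CY^{-1}\int_{Y\le r\le2Y}|u||\nabla u| .
\]
If $|\omega|\ge X^{-1/4}$, take $Y=X^{1/2}$. The last term is then at most $C(Y|\omega|)^{-1}\le CX^{-1/4}$.

If $|\omega|\le X^{-1/4}$, take $Y=X^{1/16}$. Apply Lemma \ref{far}, with $w=\min(r/Y,Y/r)^\beta$, to $u$ cut off to $R<r<2Y^2$. By \eqref{diff} and \eqref{H},
\[
\int_{Y\le r\le2Y}\big(|\nabla u|^2+r^{-2}|u|^2\big)\le CY^{-\beta}+CY^4(X^{-2}+\omega^2)\le CX^{-\beta/16}.\qedhere
\]
\end{proof}

\begin{prop}\label{key}
Let Assumptions 1, 2 and $3'$ hold. Suppose either that $\mu=\mu_*$ is fixed and there is no zero mode of this type, or that Assumption $3''$ holds and $\mu$ is arbitrary. Put $\Theta=(\log X)^{1/3}$. Given $R_1$, there is $c_0>0$ such that \eqref{H} and $\Lambda\le c_0\log X$ imply, for large $X$,
\[
\|u\|_{H^1_\omega(r\le R_1)}\le Ce^{-c\Theta}.
\]
\end{prop}
\begin{proof}
Under Assumption $3''$ put $\mu_*=0$. We may assume that $R_1$ is large. For a suitable constant $C_1$, the following three cases cover all frequencies.

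\smallskip\noindent\emph{Case 1: $|\omega|\le e^{-\Theta}$ and $|\mu-\mu_*|\le c_1$.} Let $Y=e^{\Theta/2}$, and apply Lemma \ref{zero} to $u$ multiplied by a cut-off in $r$ which equals $1$ for $r\le Y$ and vanishes for $r\ge2Y$. By \eqref{diff} and \eqref{H}, the right hand side is at most $CY^2(X^{-2}+\omega^2)+CY^{-\beta}\le Ce^{-c\Theta}$.

\smallskip\noindent\emph{Case 2: $|\omega|\ge e^{-\Theta}$ and $\Lambda\le C_1(1+|\omega|)$.} Take $s=A\Lambda+\Theta$ in Lemma \ref{infinity}, where $A$ is a large constant fixed below. If $|\omega|\le\Theta$, then $(1+Cs/|\omega|)^{2s+2}\le e^{C_A\Theta^2}$. If $|\omega|\ge\Theta$, then $s/|\omega|\le C_A$, and the same factor is at most $e^{C_A's}$. In both cases it is at most $X^{1/4}$, provided that $c_0$ is small in terms of $A$. Decreasing $c_0$ if necessary, we get
\begin{equation}\label{small}
\|u\|_{L^2(\mathcal U)}+\|P(\omega)u\|_{L^2(r\le X)}\le C\Lambda e^{-c(A\Lambda+\Theta)}
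\end{equation}
for $\mathcal U=\{3R<r<4R\}$, with $c$ independent of $A$.

Apply Lemma \ref{interior} with $\mathcal K=\{3r_0/4\le r\le R_1\}$ and $\mathcal O=\{5r_0/8<r<R'\}$, where $R'$ is large. The set $\mathcal O$ is connected because $\{r\le r_0\}$ is a collar. If $A$ is large enough, we obtain $\|u\|_{H^1_\omega(\mathcal K)}\le Ce^{-c\Theta}$. Lemma \ref{red} extends this bound up to the horizon.

\smallskip\noindent\emph{Case 3: Assumption $3''$ holds, $|\mu|\ge c_1$ and $|\omega|\le\frac12|\mu|\min_j\Omega_j$.} Lemmas \ref{flux} and \ref{horizon}, with $s=A\Lambda+\Theta$ and $c_0$ small, give \eqref{small} for the set $\mathcal U$ of Lemma \ref{horizon}. We conclude as in Case 2, enlarging $\mathcal O$ towards the horizon so that it contains $\mathcal U$.
\end{proof}

\section{The frequency interpolation argument}\label{interp}

Write $I_R[\psi](\tau)=\int_0^\tau\int_{r\le R}(|\partial\psi|^2+|\psi|^2)$. The next proposition does not use Assumption 4.

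\begin{prop}\label{averaged}
Let $\psi$ be a solution with smooth compactly supported data. Under Assumptions 1, 2 and $3''$, for $\tau\ge1$,
\[
\frac1\tau I_{R_1}[\psi](\tau)\le\frac{C}{\{\log(2+\tau)\}^{2m}}\,\mathcal E_m,\qquad\mathcal E_m=\sum_{j+l\le m}\sup_{t\ge0}E[T^jZ^l\psi](t).
\]
Under Assumptions 1, 2 and $3'$, the same holds with $l=0$ for solutions of a fixed type $\mu$, provided that there is no zero mode of that type.
\end{prop}
\begin{proof}
Let $\zeta\in C_c^\infty(\frac12,3)$ equal $1$ on $[1,2]$, and put $\tilde\psi=\zeta(t/X)\psi$. Since $\square_gt=O((1+r)^{-2})$, on $\{r\le X\}$ we have
\[
|\partial\tilde\psi|+X|\square_g\tilde\psi|\le C\big(|\partial\psi|+(1+r)^{-1}|\psi|\big).
\]
By \eqref{hardy},
\[
\int_\R\int_{r\le X}\Big(|\partial\tilde\psi|^2+(1+r)^{-2}|\tilde\psi|^2+X^2|\square_g\tilde\psi|^2\Big)\le CX\mathcal E_0 .
\]
Take the Fourier transform in $t$ and decompose into types. Proposition \ref{key} is homogeneous in $u$. By Plancherel's theorem, the frequencies $\Lambda\le c_0\log X$ therefore contribute at most $Ce^{-c\Theta}X\mathcal E_0$ to $\int_\R\int_{r\le R_1}(|\partial\tilde\psi|^2+|\tilde\psi|^2)$.

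For the other frequencies we have $|\omega|+|\mu|\ge\frac12c_0\log X$, and $|\omega|\ge\frac12c_0\log X$ if $\mu$ is fixed. Plancherel's theorem for $T^jZ^l\tilde\psi$ and \eqref{hardy} bound their contribution by $C(\log X)^{-2m}X\mathcal E_m$. Since $e^{-c\Theta}\le C(\log X)^{-2m}$, the proposition follows by summing over dyadic $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
Let $\mathcal S_0\subset\{t\ge0\}$ be a hyperboloidal hypersurface as in Section 8 of \cite{M1}, equal to $\Sigma_0$ on $\{r\le R_1\}$. Let $E_{\mathcal S}(\tau)$ be the $N$-energy flux through its translate by time $\tau$. We use the following two estimates for solutions with compactly supported data, in which $R$ is large and $\tau\ge1$:
\begin{gather}
E_{\mathcal S}(\tau)\le CE_{\mathcal S}(\tau')\qquad(0\le\tau'\le\tau),\label{mono}\\
\int_0^\tau E_{\mathcal S}(\tau')\,d\tau'\le CI_R[\psi](C\tau)+C\int_{\Sigma_0}(1+r)|\partial\psi|^2 .\label{rp}
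\end{gather}
The first follows from Assumption 4 and conservation of the $T$-energy for $r\gg1$; see the remark after Assumption 4 in \cite{M1}. The second is the case $p=1$ of the $r^p$-weighted estimate of Dafermos--Rodnianski \cite{DR2}, proved for the asymptotics \eqref{metric} in \cite{M2} and \cite[Lemma 5.5]{M1}. Neither involves Assumption 3.

Let $\psi'$ be the solution whose data are those of $\psi$, multiplied by a standard cut-off at $r\sim C_2\tau$. For large $C_2$, finite speed of propagation gives $\psi'=\psi$ on $\{r\le R,\ 0\le t\le C\tau\}$. By \eqref{hardy},
\[
\int_{\Sigma_0}(1+r)|\partial\psi'|^2\le C\tau^{1-\delta_0}\int_{\Sigma_0}(1+r)^{\delta_0}|\partial\psi|^2 .
\]
Applying \eqref{mono} and \eqref{rp} to $\psi'$, we get
\[
E_{R_1}[\psi](\tau)\le\frac C\tau I_R[\psi](C\tau)+\frac C{\tau^{\delta_0}}\int_{\Sigma_0}(1+r)^{\delta_0}|\partial\psi|^2 .
\]
Proposition \ref{averaged}, together with Assumption 4 for the solutions $T^jZ^l\psi$, now gives the estimates in (a) and (c) for $\tau\ge1$. For $\tau\le1$ they follow from Assumption 4.

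Finite sums of smooth compactly supported data of pure type are dense in the energy space. If there is no zero mode, (a) and Assumption 4 therefore give local decay of every finite energy solution. Conversely, a zero mode is a finite energy solution, by uniqueness for the Cauchy problem in $H^1_{loc}$, and its local energy is constant in time. This proves (b). By the same density argument, the estimate in (c) excludes zero modes.
\end{proof}

\section{Failure of decay on spacetimes with bounded energy}\label{examples}

The symbols introduced in this section are independent of those of Sections \ref{carleman}--\ref{interp}.

\subsection{A family of metrics}

Let $x_1,x_2,x_3$ be the coordinate functions on $\mathbb S^2$. Let $\Phi$ and $\Phi_1$ be the rotation fields about the $x_3$ and $x_1$ axes. On $\R_t\times\R_y\times\mathbb S^2$ we consider
\[
\mathcal L=aD^2-\partial_y^2+\mathcal V,\qquad D=\partial_t+\Omega\Phi,\qquad\mathcal V=-W\Delta_{\mathbb S^2}+U-e\,\Phi_1^2 ,
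\]
where $a,\Omega,W,U,e$ are smooth functions of $y$. To define them, fix smooth functions as follows.
\begin{itemize}
\item $\rho>0$ is convex, constant for $y\le\frac12$ and equal to $y$ for $y\ge1$. Put $U=\rho''/\rho$.
\item $f_1$ is odd and non-decreasing, equals $1$ for $y\ge1$, and has $f_1'(0)>0>f_1'''(0)$.
\item $W_0$ equals $1$ for $y\le-2$ and $y^{-2}$ for $y\ge2$. It has $W_0'>0$ on $(-2,0)$ and $W_0'<0$ on $(0,\infty)$. On $[-1,1]$ we take $W_0'=-Cy$, with $C$ so large that
\begin{equation}\label{neck}
-\tfrac12f_1(2W_0'+U')-\tfrac14f_1'''\ge0\quad\text{on }[-1,1].
\end{equation}
\item For a small $\epsilon>0$, put $y_\pm=-2\pm\epsilon$. The function $A_-$ rises monotonically from $0$ to $1$ within $[y_-,-2-\frac\epsilon2]$, and $A_+$ falls monotonically from $1$ to $0$ within $[-2+\frac\epsilon2,y_+]$. The function $k$ is non-decreasing, with $k'=1$ for $y\le y_-$ and $k=0$ for $y\ge y_+$.
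\item $\chi$ falls monotonically from $1$ to $0$ within $[\frac12,1]$, and $\chi_0\ge0$ is non-zero and supported in $[1,2]$.
\end{itemize}
Given parameters $\gamma,\eta\in(0,1)$, $R\ge12$, $\Omega_0>0$ and $e_1\ge0$, set
\begin{gather*}
a_-=\gamma^2+(1-\gamma^2)A_-,\qquad a_+=\eta^2+(1-\eta^2)A_+,\qquad a=a_-a_+,\\
\Pi=e^{\gamma k}W_0,\qquad W=a_-\Pi,\qquad\Omega=\Omega_0\chi(y/R),\qquad e(y)=e_1y^{-2}\chi_0(y/R).
\end{gather*}
Define a Lorentzian metric by $g^{-1}=G/\sqrt{|\det G|}$, where the determinant is taken relative to $dt\,dy\,d\sigma$ and
\[
G=\rho^2\big(-aD\otimes D+\partial_y\otimes\partial_y+Wg_{\mathbb S^2}^{-1}+e\,\Phi_1\otimes\Phi_1\big).
\]
Then $\sqrt{|g|}\,\square_g\psi=-\rho\mathcal L(\rho\psi)$. Thus \eqref{wave} is the equation $\mathcal Lu=0$ for $u=\rho\psi$.

For $y\ge2R$ we have $g=\eta(-\eta^{-2}dt^2+dy^2+y^2g_{\mathbb S^2})$, which is the Minkowski metric. For $y\le y_-$ put $x=\gamma k(y)$, $v=t+x$ and $\mathsf r=e^x$. In angular coordinates rotating with velocity $\Omega_0$,
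\[
g=\rho^2\gamma\big(-\mathsf r\,dv^2+2\,dv\,d\mathsf r+g_{\mathbb S^2}\big).
\]
Hence $g$ extends smoothly to $\Hp=\{\mathsf r=0\}$, which is a Killing horizon of $D=\partial_v$ with positive surface gravity.

Let $t^*=t+\varsigma(x)$, where $0\le\varsigma'<1$, $\varsigma=0$ for $y\ge y_-$, and $\varsigma=x-e^x+\text{const}$ near $\Hp$. Up to a constant rescaling, $t^*$ and $T=\partial_t$ are the time function and the Killing field of Assumption 1. To obtain a globally hyperbolic ambient spacetime, glue a ball to $\partial\Sigma$ and extend the lapse, shift and induced metric over it. The red shift construction of Dafermos--Rodnianski \cite{DR1} gives near $\Hp$ a timelike field $N_0$ with $K^{N_0}$ positive definite, invariant under $D$ and rotations. So Assumption 2 holds as well. Below, $E(\tau)$ is the energy of Assumption 4 on $\{t^*=\tau\}$.

The operator $\mathcal L$ preserves the spherical harmonics of each degree $\ell$. For $\ell=1$ it also preserves the span of $x_3$ and the space $\mathbb V=\operatorname{span}\{x_1,x_2\}$. It suffices to verify Assumption 4 on each of these subspaces, uniformly in $\ell$, for compactly supported data.

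\subsection{A monotone energy}

\begin{lem}\label{high}
There are constants $e_0,C_0>0$, independent of $\ell$ and of the parameters, with the following property. Let $(p_0,\ell_0)$ be $(5,2)$ or $(2,1)$. Suppose that $e_1\le e_0$, that $\gamma R^{p_0-1}\ge C_0\Omega_0$, and that $\eta$ is small in terms of the other parameters. Then Assumption 4 holds uniformly for harmonics of degree $\ell\ge\ell_0$. It also holds for solutions with $\Phi\psi=0$.
\end{lem}
\begin{proof}
Let $u$ be a real solution of degree $\ell$, and put $\lambda=\ell(\ell+1)$. Integrals are over $\R_y\times\mathbb S^2$. Define $\mathcal E=\frac12\int(a(Du)^2+u'^2+u\mathcal Vu)$. Multiply $\mathcal Lu=0$ by $Du$, and by $fu'+hu$ for functions $f(y),h(y)$. Since $\Omega e=0$, we find
\begin{equation}\label{two}
\frac{d\mathcal E}{dt}=-\int\Omega'u'\Phi u,\qquad\frac d{dt}\int aDu\,(fu'+hu)=-\mathcal B,
\end{equation}
where
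\[
\begin{split}
\mathcal B=\int\Big(&(\tfrac12f'+h)u'^2+\big(\tfrac12(fa)'-ha\big)(Du)^2\\
&+u\big(h\mathcal V-\tfrac12(f\mathcal V)'-\tfrac12h''\big)u+fa\Omega'Du\,\Phi u\Big).
\end{split}
\]

Let $f_2$ be non-decreasing, zero for $y\le2$, independent of $R$ on $[2,3]$, and equal to $y^{p_0}$ on $[3,4R]$. Beyond $4R$, let $p=yf_2'/f_2$ decrease to $0$ over a long finite interval, with $yp'$ and $y^2p''$ small. We claim that, for $\ell\ge\ell_0$,
\begin{equation}\label{grow}
\int\Big(f_2'u'^2+\big(\lambda f_2y^{-3}-\tfrac14f_2'''\big)u^2\Big)\ge c\int_{y\ge3}\big(f_2'u'^2+\lambda f_2y^{-3}u^2\big)-C\int_{2\le y\le3}u^2 .
\end{equation}
Indeed, expanding $\int f_2'(u'+\kappa u/y)^2\ge0$ bounds the left hand side from below by an integral of $u^2$. For $y\ge3$ its coefficient is, up to a small error,
\[
\big(\lambda-\tfrac14p(p-1)(p-2)+\kappa p(p-2)-\kappa^2p\big)f_2y^{-3}.
\]
If $p_0=5$, take $\kappa=\frac32$. The bracket is then $\lambda-\frac14(q^3-4q+15)$ with $q=p-3\in[-3,2]$, which exceeds $\lambda-4.6$, while $\lambda\ge6$. If $p_0=2$, take $\kappa=0$. The bracket then exceeds $\lambda-0.1$, while $\lambda\ge2$. In both cases we control $\int_{y\ge3}\lambda f_2y^{-3}u^2$, and then also $\int f_2'u'^2$. This proves \eqref{grow}.

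For small constants $\epsilon_1,\epsilon_2$, take
\[
f=\gamma(f_1/a_-+\epsilon_1f_2),\qquad h=\begin{cases}0,&y\le-1,\\ \frac12f'-\epsilon_2\gamma R^{p_0-1}\chi_1(y/R),&y\ge-1,\end{cases}
\]
where $\chi_1\ge0$ is supported in $[\frac14,2]$ and equals $1$ on $[\frac12,1]$. For $y\le-1$, the functions $f=-\gamma/a_-$, $fa=-\gamma a_+$ and $-fW=\gamma\Pi$ are non-decreasing. The integrand of $\mathcal B$ is therefore non-negative there, after integration over $\mathbb S^2$.

For $y\ge-1$ we have $a=\eta^2$. Apart from the terms with $\epsilon_2$ and $\Omega'$, the integrand is $f'u'^2-u(\frac12f\mathcal V'+\frac14f''')u$. We treat its parts in turn.
\begin{itemize}
\item When $e=0$, the part coming from $f_1$ is non-negative by \eqref{neck}, and it controls $\gamma\lambda y^{-3}u^2$ for $y\ge2$. It absorbs the last term of \eqref{grow} if $\epsilon_1$ is small.
\item The term with $e'$ is at most $Ce_1f\lambda y^{-3}u^2$, and is absorbed if $e_0$ is small.
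\item For small $\epsilon_2$, the term with $\chi_1$ adds control of $a(Du)^2$, and its other contributions are absorbed.
\item The term with $\Omega'$ is then absorbed if $\eta R\Omega_0$ is small.
\end{itemize}
Altogether,
\[
\mathcal B\ge c\gamma R^{p_0-1}\int_{R/2\le y\le R}\big(u'^2+\lambda R^{-2}u^2\big)\ge2\Big|\int\Omega'u'\Phi u\Big|
\]
if $C_0$ is large. By \eqref{two}, $\mathcal E+\frac12\int aDu(fu'+hu)$ is non-increasing. It is comparable to $\mathcal E$ for small $\eta$, because $|f|\sqrt a\le1$ for $y\le-1$, while for $y\ge-1$ we have $a=\eta^2$, $f$ bounded and $h$ compactly supported.

For $y\le y_-$, the current just used is that of the vector field $D+\frac12f\partial_y=\frac12(\partial_v-\mathsf r\partial_{\mathsf r})$. This field is smooth and future causal up to $\Hp$, and timelike away from it. We may therefore integrate between level sets of $t^*$ instead, and discard the horizon flux. Since $\int(u'^2+Uu^2)=\int\rho^2\psi'^2$, the energy outside any fixed neighbourhood of $\Hp$ is at most $CE(0)$. If $\Phi u=0$, the same conclusion follows from the first identity in \eqref{two} alone. In either case, the energy identity for $N$ gives
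\[
E(\tau_2)+c\int_{\tau_1}^{\tau_2}E\le E(\tau_1)+C(\tau_2-\tau_1)E(0)\qquad(0\le\tau_1\le\tau_2).
\]
As in \cite{DR1}, this implies $E(\tau)\le CE(0)$.
\end{proof}

\subsection{Construction of the zero mode}

On $\mathbb V$ we have $-\Delta_{\mathbb S^2}=2$ and $-\Phi_1^2=\operatorname{diag}(0,1)$, and $J=-i\Phi$ has eigenvalues $\pm1$. Solutions $e^{-i\omega t}u(y)$ with values in $\mathbb V$ satisfy
\begin{equation}\label{ode}
-u''+\mathcal Vu-a(\omega-\Omega J)^2u=0 .
\end{equation}
The equation $-j_{xx}+2e^xj=\xi^2j$ has the solution
\[
j(x,\xi)=e^{-i\xi x}\sum_{n\ge0}\frac{(2e^x)^n}{n!\,(1-2i\xi)\cdots(n-2i\xi)},
\]
which is holomorphic for $\im\xi>-\frac12$. It has no zeros for $\im\xi\ge0$. For $\im\xi>0$ this follows from positivity of the Dirichlet problem, for real $\xi\neq0$ from $\im(\bar jj_x)=-\xi$, and for $\xi=0$ from the series.

Let $\mathbf u_\pm$ be the $2\times2$ matrix solutions of \eqref{ode} with
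\begin{align*}
\mathbf u_-&=j(x,\omega-\Omega_0J)\,j(\gamma k(y_-),\omega-\Omega_0J)^{-1}&&(y\le y_-),\\
\mathbf u_+&=(y^{-1}-i\eta\omega)e^{i\eta\omega y}&&(y\ge2R).
\end{align*}
Let $\mathcal W_\eta(\omega)$ be the $4\times4$ Wronskian determinant of their columns. It is holomorphic near $\{\im\omega\ge0\}$. It depends continuously on $e_1$ and $\eta$, down to $\eta=0$. It is real at $\omega=0$.

\begin{lem}\label{tune}
The parameters can be chosen so that the hypotheses of Lemma \ref{high} hold with $p_0=5$, and so that the only zero of $\mathcal W_\eta$ in $\{\im\omega\ge0\}$ is a simple zero at $\omega=0$. Moreover, $\eta$ can be taken arbitrarily small, with $\gamma$, $R$ and $\Omega_0$ fixed.
\end{lem}
\begin{proof}
\emph{Step 1. For $\eta>0$, all zeros with $\im\omega\ge0$ satisfy $|\omega|\le\Omega_0$.} If $\im\omega>0$, a zero gives an exponentially decaying solution, which we normalise by $\int a|u|^2=1$. Pairing \eqref{ode} with $u$ gives $\omega^2-2b_1\omega+b_2=0$, where $b_1$ is real and $b_2\le\int a\Omega^2|u|^2\le\Omega_0^2$. Hence $|\omega|^2=b_2\le\Omega_0^2$. If $\omega$ is real, then $\im\langle u',u\rangle$ is independent of $y$. When $|\omega|>\Omega_0$, it has strictly opposite signs on non-zero solutions in the ranges of $\mathbf u_-$ and of $\mathbf u_+$. So there is no such zero.

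\smallskip\emph{Step 2. The case $\eta=0$.} Now $a=0$ for $y\ge y_+$. There $\mathbf u_+=\operatorname{diag}(w_0,w_e)$, where $w_e$ solves $w''=(2W_0+U+e)w$ and equals $1/y$ for $y\ge2R$, and $w_0$ is the same solution for $e=0$. Both are positive and decreasing. Define $b>0$ and $\delta$ by
\[
b=-\frac{w_0'}{w_0}(y_+),\qquad b+\delta=-\frac{w_e'}{w_e}(y_+).
\]
The identity $(w_e/w_0)'=-w_0^{-2}\int_y^\infty ew_0w_e$ shows that $w_0\le w_e\le2w_0$ if $e_1\le e_0$ and $e_0$ is small. It also shows that
\begin{equation}\label{delta}
\delta=\frac{\int ew_0w_e}{(w_0w_e)(y_+)}\sim e_1R^{-3}.
\end{equation}

Let $u$ solve $-u''+(2W-\xi^2a)u=0$ on $[y_-,y_+]$, with $u=1$ and $u'=\gamma(j_x/j)(\gamma k(y_-),\xi)$ at $y_-$. Put $\mathcal N(\xi)=u(y_+)$ and $\mathcal F(\xi)=(u'+bu)(y_+)$. These functions are holomorphic in $(\xi,\gamma)$ for $\gamma$ near $0$. For real $\gamma$ they satisfy $\mathcal F(-\bar\xi)=\overline{\mathcal F(\xi)}$ and $\mathcal N(-\bar\xi)=\overline{\mathcal N(\xi)}$. We compute in the eigenbasis of $J$, and use subscripts $\pm$ for evaluation at $\omega\pm\Omega_0$. Up to a non-zero real factor independent of $\omega$, the function $\mathcal W_0$ equals
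\[
\mathcal W=\mathcal F_+\mathcal F_-+\tfrac12\delta\,(\mathcal N_+\mathcal F_-+\mathcal N_-\mathcal F_+).
\]

\smallskip\emph{Step 3. The case $\gamma=\eta=0$.} The zeros of $\mathcal F$ are now $\pm\xi_1,\pm\xi_2,\dots$, where $0<\xi_1^2<\xi_2^2<\cdots$ are the eigenvalues of the form
\[
\int_{y_-}^{y_+}\big(u'^2+2A_-W_0u^2\big)+bu(y_+)^2\qquad\text{relative to}\qquad\int_{y_-}^{y_+}A_-A_+u^2 .
\]
Testing with a constant gives $\xi_1^2\le C/\epsilon$. Every two-dimensional space contains a non-zero function vanishing at $y_-$, so $\xi_2^2\ge c/\epsilon^2$. Fix $\epsilon$ so that $\xi_2>3\xi_1$.

Let $\mathcal N_1=\mathcal N(\xi_1)$, which is real and non-zero. At $\xi=\xi_1$ and $\gamma=0$, Green's identity gives
\[
\mathcal N_1\partial_\xi\mathcal F=-M_1,\qquad\mathcal N_1\partial_\gamma\mathcal F=\nu'-i\nu .
\]
Here $M_1=2\xi_1\int A_-A_+u^2>0$, $\nu=\xi_1|j(0,\xi_1)|^{-2}>0$, and $\nu'$ is real.

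\smallskip\emph{Step 4. Choice of the parameters.} For small $\gamma>0$, set
\[
\Omega_0=\xi_1+\gamma(\nu+\nu')/M_1,\qquad R=c_*\gamma^{-1/3},\qquad\delta=\gamma\kappa/\mathcal N_1^2 .
\]
If the constant $c_*$ is small, \eqref{delta} shows that $\kappa$ sweeps out $[\frac32\nu,3\nu]$ as $e_1$ runs over a subinterval of $[0,e_0]$. Since $\gamma R^4\to\infty$ as $\gamma\to0$, we also have $\gamma R^4\ge C_0\Omega_0$ for small $\gamma$.

As $\gamma\to0$, the function $\mathcal W$ tends to the limit $\mathcal F(\omega+\xi_1)\mathcal F(\omega-\xi_1)|_{\gamma=0}$, uniformly on the closure of $\mathcal O=\{|\omega|<\frac32\xi_1,\ \im\omega>-c\}$. The only zero of this limit there is a double zero at $0$. Hence $\mathcal W$ has exactly two zeros in $\mathcal O$. To locate them, put $\omega=\gamma z/M_1$. Then $\mathcal N_1\mathcal F_\pm/\gamma\to-\nu\mp(z+i\nu)$, and so
\[
\mathcal N_1^2\gamma^{-2}\mathcal W\to\nu^2-(z+i\nu)^2-\kappa\nu ,
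\]
locally uniformly in $z$ and $\kappa$. One root of this polynomial, $z=-i\nu-i\sqrt{\nu(\kappa-\nu)}$, stays in the lower half plane. The value at $z=0$ is $\nu(2\nu-\kappa)$, which changes sign on our interval.

Fix $\gamma$ small, and then let $\eta$ be small. By Rouch\'e's theorem, for every $e_1$ in the interval, $\mathcal W_\eta$ has exactly two zeros in $\mathcal O$, and at least one of them has $\im\omega<0$. The real number $\mathcal W_\eta(0)$ changes sign on the interval, so we can choose $e_1$ with $\mathcal W_\eta(0)=0$. Together with Step 1, this proves the lemma.
\end{proof}

Let $u_0$ be the resulting real solution of \eqref{ode} with $\omega=0$. It is unique up to scale. The function $\psi_0=u_0/\rho$ is $y^{-2}$ times a spherical harmonic for $y\ge2R$. By the series for $j$, it is smooth in the regular coordinates up to $\Hp$. So $\psi_0$ is a zero mode.

\subsection{Boundedness for the remaining harmonics}

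\begin{lem}\label{low}
With the parameters of Lemma \ref{tune}, Assumption 4 holds for solutions with values in $\mathbb V$.
\end{lem}
\begin{proof}
We show that for every compact interval $I\subset\R_y$ there is a number $c_u$ with
\begin{equation}\label{claim}
|c_u|^2+\int_{\{t^*\ge0,\ y\in I\}}\Big(|\partial(u-c_uu_0)|^2+|u-c_uu_0|^2\Big)\le CE(0).
\end{equation}
This suffices. Indeed, $K^N\ge0$ outside a compact $y$-interval, so the energy identity for $N$ then bounds the energy of $\psi-c_u\psi_0$, and $\psi_0$ has finite energy.

\smallskip\emph{Step 1. The resolvent.} Fix a large $Y$. For $F$ supported in $y\le Y$, put $\|F\|_*^2=\int e^{-\gamma k}|F|^2dy$. This norm controls $\int(1+|y|)|F|\,dy$. For $\im\omega>0$, let $\mathcal R(\omega)F$ be the decaying solution of \eqref{ode} with right hand side $F$. We claim that
\begin{align}
\|\mathcal R(\omega)F\|_{H^1(I)}+|\omega|\,\|\mathcal R(\omega)F\|_{L^2(I)}&\le C\|F\|_*&&(|\omega|\ge1),\label{res1}\\
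\big\|\mathcal R(\omega)F-\omega^{-1}\big(\textstyle\int u_*\cdot F\,dy\big)u_0\big\|_{H^1(I)}&\le C\|F\|_*&&(|\omega|\le1),\label{res2}
\end{align}
for some function $u_*$ which is bounded on $y\le Y$.

By variation of parameters, the kernel of $\mathcal R(\omega)$ is built from $\mathbf u_\pm$ and the corresponding solutions of the transposed system, divided by $\mathcal W_\eta$. For bounded $\omega$ with $\im\omega\ge0$, the solutions normalised at $-\infty$ are bounded as $y\to-\infty$, and their $\omega$-derivatives are $O(|y|)$. Lemma \ref{tune} therefore gives both estimates for bounded $\omega$.

For large $\omega$, put $ds=\sqrt a\,dy$ and $\tilde u=a^{1/4}\mathcal R(\omega)F$. The equation takes the form \eqref{ode} with $a=1$, an integrable potential $\tilde{\mathcal V}$ and a source $\tilde F$. The functions $z_\pm=\tilde u_s\pm i(\omega-\Omega J)\tilde u$ satisfy
\[
\partial_sz_\pm=\pm i(\omega-\Omega J)z_\pm+(\tilde{\mathcal V}\mp i\Omega_sJ)\tilde u-\tilde F .
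\]
Integrating $z_+$ from $-\infty$ and $z_-$ from $+\infty$ gives $\sup|z_\pm|\le C\sup|\tilde u|+\|\tilde F\|_{L^1}$. Since $2(|\omega|-\Omega_0)|\tilde u|\le|z_+|+|z_-|$, we obtain \eqref{res1}.

\smallskip\emph{Step 2. Reduction to a source.} Let $u^f$ be the Minkowski solution whose data are those of $u$, multiplied by a cut-off which rises from $0$ to $1$ within $[2R+1,2R+2]$. By the Hankel transform,
\[
u^f=\int_\R B(\omega)\,\omega^{-1}S(\eta\omega y)e^{-i\omega t}d\omega,\qquad S(s)=s^{-1}\sin s-\cos s,\qquad\|B\|_{L^2}^2\le CE(0).
\]
Here $|S|\le C\min(s^2,1)$ and $|S'|\le C\min(|s|,1)$. Thus $u^f$ and $\partial u^f$ are square integrable in time on compact intervals of $y>0$, with squared norms at most $CE(0)$.

Let $\chi_2$ rise from $0$ to $1$ within $[2R,2R+1]$. The same bounds on $S$ show that
\[
\chi_2''u^f+2\chi_2'\partial_yu^f=\partial_tF_0,\qquad\|F_0\|_{L^2}^2+\|\partial_tF_0\|^2_{L^2}\le CE(0).
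\]
Let $\zeta$ rise from $0$ to $1$ within $[0,1]$, and put $u_1=\zeta(t^*)(u-\chi_2u^f)$. Then
\[
\mathcal Lu_1=F_1+\partial_t(\zeta F_0),
\]
where $F_1$ is supported in $\{0\le t^*\le1,\ y\le Y\}$. Since $\sqrt{|g|}\sim e^{\gamma k}$ there, the finite time energy estimate and \eqref{hardy} give $\int\|F_1\|_*^2dt\le CE(0)$.

\smallskip\emph{Step 3. Conclusion.} Take Laplace transforms in $t$, first for large $\im\omega$:
\[
\hat u_1=\mathcal R(\omega)\hat F_1-i\omega\mathcal R(\omega)\widehat{\zeta F_0}.
\]
In the second term the factor $\omega$ cancels the pole in \eqref{res2}. For the first term, note that
\[
\hat F_1=e^{-i\omega\varsigma}\int_0^1e^{i\omega t^*}F_1\,dt^*,\qquad-C(1+|y|)\le\varsigma\le0 .
\]
Hence $\int u_*\cdot\hat F_1\,dy$ is bounded and Lipschitz on $\{|\omega|\le1,\ \im\omega\ge0\}$, with constants at most $CE(0)^{1/2}$. Its value at $\omega=0$ determines a number $c_u$, with $|c_u|^2\le CE(0)$, such that the transform of $u_1-c_u\zeta(t)u_0$ has no pole. By \eqref{res1} and \eqref{res2}, this transform belongs to the Hardy space of the upper half plane with values in $H^1(I)$. Its product with $\omega$ belongs to the Hardy space with values in $L^2(I)$. Both norms are at most $CE(0)^{1/2}$. The Paley--Wiener theorem and the bounds on $u^f$ now give \eqref{claim}.
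\end{proof}

\subsection{Proof of Theorem \ref{counter}}

\emph{Part (a).} Take $k'>0$ for $y<y_+$, and choose the parameters by Lemma \ref{tune}. Lemmas \ref{high} and \ref{low} cover all harmonics, so Assumption 4 holds. The function $\psi_0$ is a smooth zero mode. Cutting off its data at a large radius produces an error of small energy. By Assumption 4 the error remains small, so the local energy of the resulting solution does not tend to zero.

It remains to place the ergoregion inside the red shift region. For small $\eta$, the field $T$ is timelike on $\{y\ge-1\}$. On $\{y<0\}$ put $f=-1/(a_-(1+\Pi))$. Since $\Pi'>0$ there, the functions $f$, $fa$ and $-fW$ have positive derivatives. The formula for $\mathcal B$ with $h=0$ then shows that $K^{f\partial_y}$ is positive definite for $-\infty<y<0$. The field $f\partial_y$ extends smoothly to $\Hp$.

Let $\chi_3$ be a cut-off to a small neighbourhood of $\Hp$. For $C_2\gg C_1\gg1$, the field
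\[
N=\chi_3N_0+C_1f\partial_y+C_2D
\]
is timelike and has $K^N$ positive definite on $\{y\le-\frac12\}\cup\Hp$. Extend it so that it equals $T$ for large $y$. Choose $r$ increasing in $y$, with $r=r_0/2$ at $y=-1$ and $r=r_0$ at $y=-\frac12$. Then Assumption 3 holds except for the smallness of $\varepsilon$.

\medskip\noindent\emph{Part (b).} Take $k=0$ for $y\ge-2-\frac\epsilon2$, and put $e_1=0$, $\Omega_0=1$ and $\gamma=\frac12$. Let $R$ be large and then $\eta$ small. Lemma \ref{high} with $p_0=2$ gives Assumption 4. Assumption $3''$ holds with $Z=\Phi$, because $D$ is timelike away from $\Hp$.

On $I_0=(-2-\frac\epsilon2,-2)$ we have $a=W=\Omega=1$ and $U=0$. Let $0\ne\chi_4\in C_c^\infty(I_0)$, and let $Y_\ell$ be a normalised harmonic of degree $\ell$ with $\Phi Y_\ell=i\ell Y_\ell$. Put
\[
\omega_\ell=\ell-\sqrt{\ell(\ell+1)}\in(-\tfrac12,0),\qquad\tilde u_\ell=\ell^{-1}\chi_4(y)e^{-i\omega_\ell t}Y_\ell .
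\]
The energy of $\tilde u_\ell$ is constant in time and comparable to $1$, and $\mathcal L\tilde u_\ell=-\ell^{-1}\chi_4''e^{-i\omega_\ell t}Y_\ell$. Let $u_\ell$ be the solution with the same data. By Duhamel's principle and Assumption 4, the energy norm of $u_\ell-\tilde u_\ell$ at time $\tau$ is at most $C\tau/\ell$.

Finally, choose $\phi\in C_c^\infty(0,1)$ with $\int\phi=1$, and put
\[
u_\ell^\sharp(t)=\int\phi(s)e^{i\omega_\ell s}u_\ell(t+s)\,ds .
\]
This is a solution whose data are supported in a fixed compact set. Since $\omega_\ell$ is bounded, integration by parts in $s$ shows that the energy of $T^ju^\sharp_\ell$ is bounded uniformly in $\ell$ for each $j$. The energy norm of $u_\ell^\sharp-\tilde u_\ell$ at time $\tau$ is at most $C(1+\tau)/\ell$. Taking $\ell$ large in terms of $\tau$ and normalising completes the proof.\qed

\end{document}
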